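\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsthm, amsmath, amssymb, mathtools}
\swapnumbers
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\setlist[enumerate,1]{label={(\roman*)}}
\numberwithin{equation}{section}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\st}{\;:\;}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\cl}[1]{\widehat{#1}}
\newcommand{\Sb}{\overline{\Sigma}}
\newcommand{\poly}{\mathcal{P}}
\newcommand{\fam}{\mathcal{F}}
\newcommand{\refl}{\underline{\mathsf{R}}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\ind}{ind}
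\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\spn}{span}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Morse index of singly periodic minimal surfaces
       with $2k$ Scherk ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider connected properly embedded minimal surfaces
in $\mathbb{R}^2 \times \mathbb{S}^1$
having $2k$ Scherk ends, arbitrary genus, and no assumed symmetry.
We prove that, for almost every choice of directions of the ends,
every such surface has Morse index at least $2k-3$.
The bound is attained by the Karcher saddle tower
with the same directions.
For arbitrary distinct directions the bound can fail only
in the presence of bounded Jacobi fields
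that move the ends relative to one another,
and only in genus between $1$ and $k-4$.
For bigraphs of genus $\gamma$ we obtain the bound $2k-3+\gamma$
without exception.
The main step is an interpolation theorem
for variations of nonpositive second variation,
which we prove by solving a Dirac equation
on one side of the surface.
\end{abstract}

\maketitle

\section{Introduction}

The saddle towers of Karcher \cite{Karcher},
which include the singly periodic surface of Scherk,
are the simplest minimal surfaces
asymptotic to a collection of vertical half planes.
They are far from the only ones.
Besides their own multiple covers,
many examples of positive genus are known
(see for instance \cite{Karcher, Traizet, HMR, YLR}),
and a classification is available
in genus zero \cite{PerezTraizet}
and for four ends \cite{MeeksWolf} but not in general.
We are concerned here with the least Morse index
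that a surface with given ends can have.

Let $M := \R^2 \times \Sph^1$, where $\Sph^1 := \R/2\pi\Z$.
For each integer $k \geq 2$ we write $\poly_k$ for the set of tuples
$v = (v_1, \dots, v_{2k})$
of pairwise distinct horizontal unit vectors,
listed counterclockwise, with $\sum_j v_j = 0$.
Such a tuple lists the edges of a strictly convex equilateral polygon,
and $\poly_k$ is a manifold of dimension $2k-2$.
For $v \in \poly_k$ we write $\fam(v)$ for the family of
all connected properly embedded minimal surfaces $\Sigma \subset M$
of finite genus with exactly $2k$ ends,
the $j$th asymptotic to a vertical flat half annulus
in the direction $v_j$.
(The condition $\sum_j v_j = 0$ is forced by conservation of flux.)
We denote by $\ind(\Sigma)$ the Morse index of $\Sigma$
and by $\nul(\Sigma)$ the dimension of its space of bounded Jacobi fields.
We call $\Sigma$ a \emph{bigraph} if it is invariant under $z \mapsto -z$
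and $\Sigma \cap \{0 < z < \pi\}$ is the graph of a smooth function
over a connected open subset of the plane.

\begin{theorem}[\cite{Karcher, PerezTraizet, CosinRos, EjiriKotani}]
\label{towers}
For each $v \in \poly_k$ the family $\fam(v)$
contains a surface of genus zero.
Every such surface is a Karcher saddle tower,
is a bigraph up to vertical translation,
and has index $2k-3$.
\end{theorem}

The assertion about the index is explained
in the introduction of \cite{Wiygul},
where Wiygul goes on to compute the index
of certain covers of the most symmetric towers.
He finds $4k-3$ for the double covers,
and for $k=3$ he finds $6m - 4\lfloor m\alpha^* \rfloor - 3$
for the $m$-fold cover, with $\alpha^* \in (1/3,1/2)$ a constant.
Those computations rest on explicit Enneper--Weierstrass data,
which is not available for a general member of $\fam(v)$.
In the other direction,
Ritor\'e \cite{Ritore} and Ros \cite{Ros}
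studied the surfaces of index one and zero in flat three-manifolds,
and Ros bounded the index from below in terms of the genus
by testing with harmonic one-forms.
Chodosh and Maximo \cite{ChodoshMaximo} extended this method in $\R^3$
so as to count ends as well;
see \cite{Caniato, Carlotto, KarpukhinSchulz}
for recent developments in other ambient spaces.
In our setting the method gives the following bound,
whose short proof we recall in Section \ref{conformal}.

\begin{theorem}[after \cite{Ros, ChodoshMaximo}]
\label{ros}
If $v \in \poly_k$ and $\Sigma \in \fam(v)$ has genus $\gamma$, then
\begin{equation*}
  \ind(\Sigma) \geq \tfrac{1}{3}(2\gamma + 4k - 5).
\end{equation*}
\end{theorem}

When the genus is small compared with $k$,
this is only about two thirds of the index of a saddle tower.
Our main result closes the gap for almost all directions.

\begin{theorem}[Generic ends]
\label{main}
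For each integer $k \geq 2$ there is a set
$\mathcal{E}_k \subset \poly_k$ of measure zero such that
for every $v \in \poly_k \setminus \mathcal{E}_k$
and every $\Sigma \in \fam(v)$, of whatever genus,
\begin{equation*}
  \ind(\Sigma) \geq 2k-3.
\end{equation*}
Thus the saddle tower minimizes the Morse index in $\fam(v)$.
\end{theorem}

We deduce \ref{main} in Section \ref{generic}
from a statement that holds for all $v \in \poly_k$.
A surface $\Sigma \in \fam(v)$ is conformal to a closed Riemann surface
$\Sb$ punctured at $p_1, \dots, p_{2k}$.
Its unit normal $\nu = (\nu_1,\nu_2,\nu_3)$
and its bounded Jacobi fields extend smoothly to $\Sb$.
The value $u(p_j)$ of a normal variation $u$
measures the displacement of the $j$th end.
Horizontal translations produce a two-dimensional space of such values,
and we set
\begin{equation}
  \nul_\infty(\Sigma)
  :=
  \dim \{ (u(p_j))_{j=1}^{2k} \st u \mbox{ a bounded Jacobi field} \} - 2.
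\end{equation}

\begin{theorem}[Interpolation at the ends]
\label{interpolation}
For every $v \in \poly_k$ and $\Sigma \in \fam(v)$
there is a space $W \subset C^\infty(\Sb;\C)$
of complex dimension $2k$ such that
\begin{enumerate}
\item the second variation of area is nonpositive on $W$
      and vanishes there only on Jacobi fields, and
\item the map $W \ni u \mapsto (u(p_j))_{j=1}^{2k}$
      has kernel $\C\nu_3$ and image
      $\{b \in \C^{2k} \st \sum_j (-1)^j b_j = 0\}$.
\end{enumerate}
Moreover
\begin{equation*}
  \ind(\Sigma)
  \geq
  2k-3 - \min \Big\{ \nul_\infty(\Sigma), \; \tfrac{1}{2}(\nul(\Sigma)-3) \Big\}.
\end{equation*}
\end{theorem}

The space $W$ is constructed in Section \ref{fundamentals}
from meromorphic functions on $\Sb$.
Its nonpositivity is closely related to the description of Jacobi fields
by meromorphic data due to Montiel and Ros \cite{MontielRos}
and Ejiri and Kotani \cite{EjiriKotani}.
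The difficulty is that $W$ might contain many Jacobi fields,
which contribute nothing to the index.
Sard's theorem, applied as in \cite{White, PerezRos},
shows that $\nul_\infty$ vanishes for almost every $v$,
but it says nothing about Jacobi fields that decay along every end.
Such fields do matter in this subject:
the additional Jacobi fields of \cite{Wiygul},
present exactly when $m\alpha^* \in \Z$, are of this kind.
Item (ii) excludes them from $W$.

We prove (ii) in Section \ref{spinors},
and this is where embeddedness is used.
Each element of $W$ is built from two harmonic spinors on $\Sigma$,
in the sense of the spinor representation \cite{KusnerSchmitt}.
We extend these spinors to solutions of the Dirac equation
on one component of $M \setminus \Sigma$,
following Witten \cite{Witten}
and the work of Hijazi, Montiel, and Zhang
\cite{HMZ, HijaziMontiel} on closed hypersurfaces.
(The Dirac operator has recently been applied to embedded minimal tori
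in $\Sph^3$ by Zhao \cite{Zhao}, in a different way.)
The energy of the extension is an explicit quadratic expression
in the values at the ends.
For an element of $W$ that vanishes at the ends,
this expression turns out to be nonpositive,
so the extension is constant.

For bigraphs a simpler argument, given in Section \ref{conformal},
needs no genericity and also detects the genus.

\begin{theorem}[Bigraphs]
\label{bigraphs}
If $v \in \poly_k$ and $\Sigma \in \fam(v)$ is a bigraph
of genus $\gamma$, then
\begin{equation*}
  \ind(\Sigma) \geq 2k-3+\gamma.
\end{equation*}
In particular the saddle towers are the only bigraphs
in $\fam(v)$ of least index.
\end{theorem}

\begin{corollary}
\label{window}
Let $v \in \poly_k$ be arbitrary,
and suppose that $\Sigma \in \fam(v)$ has genus $\gamma$
and index less than $2k-3$.
Then $1 \leq \gamma \leq k-4$, $\nul(\Sigma) \geq 5$,
$\nul_\infty(\Sigma) \geq 1$, and $\Sigma$ is not a bigraph.
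In particular we may take $\mathcal{E}_k = \emptyset$ for $k \leq 4$.
\end{corollary}

\begin{proof}
The case $\gamma = 0$ is excluded by \ref{towers}.
If $\gamma \geq k-3$, then \ref{ros} gives $\ind(\Sigma) > 2k-4$.
The other assertions follow from \ref{interpolation} and \ref{bigraphs}.
\end{proof}

\begin{remark}
We have not been able to remove the exceptional set in \ref{main}
when $k \geq 5$, although we know of no surface violating the bound.
Nor do we know whether equality forces genus zero in general.
By \ref{ros} the inequality is strict when $\gamma \geq k-1$.
Our results do not decide whether the constant $\alpha^*$
of \cite{Wiygul} is rational.
\end{remark}

\section{Basic definitions and a space of nonpositive variations}
\label{fundamentals}

In this section and the next we fix $v \in \poly_k$
and a surface $\Sigma \in \fam(v)$ of genus $\gamma$.

\subsection*{Conventions}
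Functions are complex-valued unless we say otherwise,
and Hermitian products are conjugate-linear on the left.
We write $e_1,e_2,e_3$ for the standard basis of $\R^3$
and $X$ for the position in $M$,
so that $dX$ is a well-defined $\R^3$-valued one-form.
We set $n_j := e_3 \times v_j$.

\subsection*{Ends}
We use the following facts from \cite{MeeksRosenberg}.
The surface $\Sigma$ has finite total curvature
and is conformal to $\Sb \setminus \{p_1,\dots,p_{2k}\}$,
with $\Sb$ closed.
The Gauss map extends to $\Sb$,
and $2\partial X$ extends meromorphically with simple poles at the $p_j$.
In a holomorphic coordinate $w$ centered at $p_j$
\begin{equation}
\label{end}
  X = -v_j \log \abs{w} \pm e_3 \arg w + (\mbox{a smooth function of } w).
\end{equation}
In particular each end converges exponentially, with all derivatives,
to its asymptotic half annulus.

The lift of $\Sigma$ separates $\R^3$.
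Far from the $z$-axis the sectors between consecutive ends
lie alternately in its two sides,
and each sector is invariant under the period.
Hence $M \setminus \Sigma$ has two components.
We let $\Omega$ be the one containing,
for $1 \leq \ell \leq k$, the sector $S_\ell$
between the ends $2\ell-1$ and $2\ell$.
We let $\nu$ be the outward unit normal of $\Omega$
and orient $\Sigma$ by $\nu$. Then
\begin{equation}
\label{normals}
  \nu(p_j) = (-1)^j n_j.
\end{equation}
We write $b_\ell$ for the unit bisector of $S_\ell$
and $2\delta_\ell$ for its opening angle.
The $v_j$ are distinct, sum to zero, and number at least four,
so they do not lie in a closed half plane. Therefore
\begin{equation}
\label{angles}
  0 < \delta_\ell < \tfrac{\pi}{2},
  \qquad
  v_{2\ell-1} + v_{2\ell} = 2 \cos \delta_\ell \; b_\ell,
  \qquad
  \nu(p_{2\ell-1}) \neq \nu(p_{2\ell}).
\end{equation}

The function $g := (\nu_1 + i\nu_2)/(1-\nu_3)$ is meromorphic on $\Sb$,
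and $\abs{g(p_j)} = 1$.
By the Gauss--Bonnet theorem it has degree
\begin{equation}
  d = \gamma + k - 1.
\end{equation}
With $dh := 2\partial X_3$,
the Enneper--Weierstrass forms $g^{\pm 1} dh$ are holomorphic on $\Sigma$.
The residues of $dh$ at the $p_j$ are $\pm i$,
with alternating signs by \ref{normals}.

\subsection*{Index and nullity}
Let $dA_\nu$ and $\Delta_\nu$ be the area form and,
away from the branch points, the Laplacian
of the metric pulled back from $\Sph^2$ by $\nu$:
\begin{equation}
  dA_\nu = \frac{2i \, dg \wedge d\cc{g}}{(1+\abs{g}^2)^2},
  \qquad
  \Delta_\nu = (1+\abs{g}^2)^2 \, \partial_g \partial_{\cc{g}}.
\end{equation}
The second variation of area is the Hermitian form
\begin{equation}
  Q(u) := \int_{\Sb} \abs{du}^2 - 2\int_{\Sb} \abs{u}^2 \, dA_\nu,
\end{equation}
whose first term depends only on the conformal structure.
By \cite{FischerColbrie, MontielRos}
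the index of $Q$ on $C^\infty(\Sb)$ is $\ind(\Sigma)$.
Its kernel consists of the bounded Jacobi fields,
that is, the smooth solutions on $\Sb$ of $\Delta_\nu u + 2u = 0$.

\subsection*{Harmonic spinors}
For $a \in \R^3$ we set
\begin{equation}
  \cl{a} :=
  \begin{pmatrix} a_3 & a_1 - ia_2 \\ a_1 + ia_2 & -a_3 \end{pmatrix},
  \qquad \mbox{so that} \qquad
  \cl{a}\,\cl{b} = a \cdot b + i \, \cl{a \times b}.
\end{equation}
On $\Sb$ we have the complementary orthogonal projections
$P_\pm := \frac{1}{2}(1 \pm \cl{\nu})$ of $\C^2$. Explicitly,
\begin{equation}
\label{projector}
  P_+ = \frac{1}{1+\abs{g}^2}
        \begin{pmatrix} \cc{g} \\ 1 \end{pmatrix}
        \begin{pmatrix} g & 1 \end{pmatrix}.
\end{equation}
If $\tau$ is tangent to $\Sigma$,
then $\cl{\tau}$ interchanges the images of $P_+$ and $P_-$.

Let $H$ be the space of meromorphic functions $s$ on $\Sb$
that are holomorphic where $g$ is finite
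and such that $s/g$ is holomorphic near the poles of $g$.
By the Riemann--Roch theorem
\begin{equation}
\label{RR}
  \dim H \geq d - \gamma + 1 = k.
\end{equation}
To each $s \in H$ we associate
\begin{equation}
  \xi_s := \frac{s}{1+\abs{g}^2} \begin{pmatrix} \cc{g} \\ 1 \end{pmatrix}
  \in C^\infty(\Sb; \C^2).
\end{equation}
Thus $P_+ \xi_s = \xi_s$,
and $P_+ c = \xi_{c_1 g + c_2}$ for each constant $c \in \C^2$.

\begin{lemma}
\label{harmonic}
On $\Sigma$ we have $d\cl{X} \wedge dP_\pm = 0$,
and $d\cl{X} \wedge d\xi_s = 0$ for every $s \in H$.
\end{lemma}

\begin{proof}
Let $\tau_1, \tau_2$ be a positive orthonormal pair of principal directions,
so that $d\nu(\tau_1) = -\kappa\tau_1$ and $d\nu(\tau_2) = \kappa\tau_2$.
Then
\begin{equation*}
  (d\cl{X} \wedge d\cl{\nu})(\tau_1,\tau_2)
  = \kappa(\cl{\tau}_1\cl{\tau}_2 + \cl{\tau}_2\cl{\tau}_1) = 0,
\end{equation*}
which is the first claim.
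Where $g$ is finite we have $\xi_s = sP_+c$ with $c = (0,1)^T$,
and $ds(\tau_2) = i\,ds(\tau_1)$. Hence
\begin{equation*}
  (d\cl{X} \wedge d\xi_s)(\tau_1,\tau_2)
  = ds(\tau_1) \, (i\cl{\tau}_1 - \cl{\tau}_2)P_+c.
\end{equation*}
This vanishes because
$\cl{\tau}_1 P_+ = \cl{\tau}_1 \cl{\nu} P_+ = -i\cl{\tau}_2 P_+$.
\end{proof}

\subsection*{Nonpositive variations}
For $s_1, s_2 \in H$ we regard $(\xi_{s_1}, \xi_{s_2})$
as a $2 \times 2$ matrix and define
\begin{equation}
  u[s_1,s_2]
  := \tr (\xi_{s_1}, \xi_{s_2})
  = \frac{\cc{g}s_1 + s_2}{1+\abs{g}^2},
  \qquad
  W := \{u[s_1,s_2] \st s_1,s_2 \in H\}.
\end{equation}
The columns of $P_+\cl{a}$ are of the form $\xi_s$,
so $W$ contains $\tr(P_+\cl{a}) = a \cdot \nu$ for every $a \in \R^3$.

\begin{proposition}
\label{W}
The space $W$ has the following properties.
\begin{enumerate}
\item $\dim W = 2\dim H \geq 2k$.
\item $Q(u) \leq 0$ for all $u \in W$,
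      with equality if and only if $u$ is a Jacobi field.
\item $\sum_j (-1)^j u(p_j) = 0$ for all $u \in W$.
\item Every real-valued Jacobi field in $W$
      equals $a \cdot \nu$ for some $a \in \R^3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u = u[s_1,s_2]$ and $t := s_1 - gs_2$. Then
\begin{equation}
\label{dbar}
  u = s_2 + \frac{\cc{g}\,t}{1+\abs{g}^2},
  \qquad
  \cc{\partial} u = \frac{t \, d\cc{g}}{(1+\abs{g}^2)^2}.
\end{equation}
If $u=0$, it follows that $t=0$ and then that $s_2 = s_1 = 0$.
Together with \ref{RR} this proves (i).

Differentiating \ref{dbar} once more, we find
\begin{equation}
\label{phi}
  \Delta_\nu u + 2u = \phi,
  \qquad \mbox{where} \qquad
  \phi := \frac{dt}{dg} + 2s_2
\end{equation}
is meromorphic.
Both $t$ and $\phi\,dg = ds_1 - g\,ds_2 + s_2\,dg$
are holomorphic where $g$ is finite.
Writing $s_i = ga_i$ near a pole of $g$,
we see that both are holomorphic there after division by $g^2$.
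Consequently the forms $\abs{\phi}^2 dA_\nu$ and
\begin{equation*}
  \cc{\phi}\,\cc{\partial}u
  = \frac{t \; \cc{\phi\,dg}}{(1+\abs{g}^2)^2}
\end{equation*}
are smooth on all of $\Sb$.
Since $\cc{\phi}$ is antiholomorphic,
$\cc{\phi}\,\Delta_\nu u \, dA_\nu = 2i\,d(\cc{\phi}\,\cc{\partial}u)$,
which has integral zero.
Multiplying \ref{phi} by $\cc{\phi}$ we therefore obtain
$2\int \cc{\phi}\,u \, dA_\nu = \int \abs{\phi}^2 dA_\nu$, and so
\begin{equation}
  Q(u) = -\int_{\Sb} \cc{u}\,\phi \, dA_\nu
       = -\frac{1}{2}\int_{\Sb} \abs{\phi}^2 \, dA_\nu.
\end{equation}
This proves (ii).

The form $(s_1/g + s_2)\,dh$ is holomorphic on $\Sigma$
and has residue $2u(p_j)\Res_{p_j} dh$ at $p_j$,
so (iii) is the residue theorem.

Finally, \ref{dbar} says that $(1+\abs{g}^2)^2\partial_{\cc{g}}u$
is holomorphic.
For real $u$ this means that the spherical Hessian of $u$ is pure trace.
If $u$ is also a Jacobi field,
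its Hessian is thus $-u$ times the spherical metric.
The $\R^3$-valued function $u\nu + \nabla u$ is then constant,
which proves (iv).
\end{proof}

\section{Spinors on one side of the surface}
\label{spinors}

\subsection*{The boundary identity}
For $\Psi : \cc{\Omega} \to \C^2$ we define
\begin{equation}
  D\Psi := \sum_{i=1}^3 \cl{e}_i \, \partial_i \Psi,
  \qquad
  \beta(\Psi) := -\Im \langle \Psi, \, d\cl{X} \wedge d\Psi \rangle.
\end{equation}
Expanding
$\abs{D\Psi}^2 = \abs{\nabla\Psi}^2
 + i\sum \varepsilon_{ijm}\langle \partial_i\Psi, \cl{e}_m \partial_j\Psi \rangle$
gives the flat Lichnerowicz formula
\begin{equation}
\label{lich}
  d\beta(\Psi) = \big( \abs{\nabla\Psi}^2 - \abs{D\Psi}^2 \big) \, dV.
\end{equation}
We also introduce
\begin{equation}
  \mathcal{C}_\pm
  := \{\eta \in C_c^\infty(\cc{\Omega};\C^2)
       \st P_\pm \eta = \eta \mbox{ on } \Sigma\}.
\end{equation}

\begin{lemma}
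\label{boundary}
\begin{enumerate}
\item If $\eta \in \mathcal{C}_+$ or $\eta \in \mathcal{C}_-$, then
      $\norm{\nabla\eta}_{L^2(\Omega)} = \norm{D\eta}_{L^2(\Omega)}$.
\item If $\Psi$ is smooth on $\cc{\Omega}$
      and $P_+\Psi = \xi_s$ on $\Sigma$ for some $s \in H$,
      then the pullback of $\beta(\Psi)$ to $\Sigma$ is
      $d \, \Im \langle \xi_s, \, d\cl{X} \, P_-\Psi \rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $\chi = P_\pm\chi$ on $\Sigma$.
By \ref{harmonic} we have
$d\cl{X} \wedge d\chi = d\cl{X} \wedge P_\pm d\chi$,
which takes values in the image of $P_\mp$. Hence
\begin{equation}
\label{chiral}
  \langle \chi, \, d\cl{X} \wedge d\chi \rangle = 0 \quad \mbox{on } \Sigma,
\end{equation}
and (i) follows from \ref{lich} and Stokes' theorem.

For (ii) write $\Psi = \xi_s + \chi$ on $\Sigma$, with $\chi := P_-\Psi$.
By \ref{harmonic} and \ref{chiral}
\begin{equation*}
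  \langle \Psi, \, d\cl{X} \wedge d\Psi \rangle
  = \langle \xi_s, \, d\cl{X} \wedge d\chi \rangle
  = -d \langle \xi_s, \, d\cl{X} \, \chi \rangle.
\end{equation*}
In the last step the term containing $d\xi_s$ vanishes,
again by \ref{harmonic}, because $d\cl{X}$ is Hermitian.
\end{proof}

\subsection*{Solvability}
We use one standard fact from the theory of elliptic boundary problems.
Let $\Omega' \subset M$ be a compact domain with smooth boundary,
and define $P_\pm$ by its outward normal.
The symbol of the boundary Dirac operator interchanges the images of $P_\pm$,
so the conditions $P_\pm\eta = 0$ are elliptic,
and each is the adjoint of the other for $D$
(see \cite[Section 7]{BarBallmann}).
Thus, if $\Theta \in L^2(\Omega')$
and the functional $\eta \mapsto \langle \Theta, D\eta \rangle_{L^2}$
is $L^2$-bounded on the smooth $\eta$ with $P_+\eta|_{\partial\Omega'} = 0$,
then $\Theta \in H^1(\Omega')$ and $P_-\Theta|_{\partial\Omega'} = 0$.

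\begin{lemma}
\label{dense}
The space $D\mathcal{C}_-$ is dense in $L^2(\Omega;\C^2)$.
\end{lemma}

\begin{proof}
Let $\Theta \in L^2(\Omega)$ be orthogonal to $D\mathcal{C}_-$.
In particular $D\Theta = 0$ in $\Omega$.
Let $\zeta \in C_c^\infty(M;\R)$,
and choose a compact smooth domain $\Omega' \subset \cc{\Omega}$
that coincides with $\cc{\Omega}$ near $\supp \zeta$.
If $\eta$ is smooth on $\Omega'$ with $P_+\eta|_{\partial\Omega'} = 0$,
then $\zeta\eta \in \mathcal{C}_-$, so
\begin{equation*}
  \langle \zeta\Theta, D\eta \rangle_{L^2}
  = -\langle \Theta, \cl{\nabla\zeta}\,\eta \rangle_{L^2}.
\end{equation*}
By the fact just recalled, $\zeta\Theta \in H^1(\Omega)$
and $P_-(\zeta\Theta) = 0$ on $\Sigma$.
Hence $\zeta\Theta$ is an $H^1$ limit of elements of $\mathcal{C}_+$,
and \ref{boundary}(i) gives
\begin{equation*}
  \norm{\nabla(\zeta\Theta)}_{L^2}
  = \norm{D(\zeta\Theta)}_{L^2}
  \leq \norm{\Theta}_{L^2} \sup \abs{\nabla\zeta}.
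\end{equation*}
Letting $\zeta$ tend to $1$ with $\sup\abs{\nabla\zeta} \to 0$,
we see that $\Theta$ is constant.
Since $\Omega$ has infinite volume, $\Theta = 0$.
\end{proof}

\subsection*{An inequality for the values at the ends}
Let $s \in H$.
By \ref{angles} we have $g(p_{2\ell-1}) \neq g(p_{2\ell})$.
In view of \ref{projector},
for each $1 \leq \ell \leq k$
there is therefore a unique $c_\ell(s) \in \C^2$ such that
\begin{equation}
\label{sector-constant}
  P_+(p_j) \, c_\ell(s) = \xi_s(p_j)
  \qquad \mbox{for } j \in \{2\ell-1, \, 2\ell\}.
\end{equation}

\begin{proposition}
\label{witten}
For every $s \in H$
\begin{equation*}
  \sum_{\ell=1}^k \cos\delta_\ell \,
    \langle c_\ell(s), \, \cl{b}_\ell \, c_\ell(s) \rangle
  \leq 0,
\end{equation*}
and equality implies $s \in \spn\{1,g\}$.
\end{proposition}

\begin{proof}
Write $c_\ell := c_\ell(s)$ and $r := \sqrt{x^2+y^2}$.
Choose $\Psi_1 \in C^\infty(\cc{\Omega};\C^2)$
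equal to $c_\ell$ on $S_\ell$ for large $r$.
By \ref{sector-constant} and \ref{end},
the difference $\xi_s - P_+\Psi_1$ decays exponentially on $\Sigma$,
together with its derivatives.
The ends have distinct directions,
so $\Sigma$ has a tubular neighborhood of constant width.
We extend the difference to this neighborhood,
cut it off, and add it to $\Psi_1$.
The result is a smooth $\Psi_0$ with $P_+\Psi_0 = \xi_s$ on $\Sigma$
such that $\Psi_0 - c_\ell$ and $\nabla\Psi_0$
decay exponentially in $r$ on $S_\ell$.

Let $\Psi \in \Psi_0 + \mathcal{C}_-$.
We integrate \ref{lich} over $\Omega \cap \{r \leq R\}$
and let $R \to \infty$.
The boundary integral over $\{r = R\}$ tends to zero.
By \ref{boundary}(ii) the integral over $\Sigma \cap \{r \leq R\}$
is the sum of the integrals of
$\Im\langle \xi_s, d\cl{X} \, P_-\Psi \rangle$
over $2k$ closed curves.
The $j$th curve is asymptotic to a vertical circle of length $2\pi$
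with unit tangent $\nu(p_j) \times v_j$.
At $p_j$ we have $\cl{\nu \times v_j} = -i\,\cl{\nu}\,\cl{v}_j$.
If the $j$th end bounds $S_\ell$, its contribution thus tends to
\begin{equation*}
  2\pi \Im \langle P_+c_\ell, \, -i\,\cl{\nu}\,\cl{v}_j P_-c_\ell \rangle
  = -2\pi \Re \langle P_+c_\ell, \, \cl{v}_j P_-c_\ell \rangle
  = -\pi \langle c_\ell, \, \cl{v}_j c_\ell \rangle,
\end{equation*}
where $\nu$ and $P_\pm$ are evaluated at $p_j$.
Summing and using \ref{angles}, we obtain
\begin{equation}
\label{energy}
  \norm{\nabla\Psi}_{L^2(\Omega)}^2 - \norm{D\Psi}_{L^2(\Omega)}^2
  = -2\pi \sum_{\ell=1}^k \cos\delta_\ell \,
      \langle c_\ell, \, \cl{b}_\ell \, c_\ell \rangle.
\end{equation}

By \ref{dense} there is a sequence
$\Psi^{(n)} \in \Psi_0 + \mathcal{C}_-$
with $\norm{D\Psi^{(n)}}_{L^2} \to 0$.
The right-hand side of \ref{energy} is then
the limit of $\norm{\nabla\Psi^{(n)}}_{L^2}^2$,
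which proves the inequality.

Suppose that this limit is zero,
and let $B$ be a small ball centered on $\Sigma$.
By the Poincar\'e and trace inequalities on $B \cap \Omega$
there are constants $c^{(n)} \in \C^2$
with $\Psi^{(n)} - c^{(n)} \to 0$ in $L^2(B \cap \Sigma)$.
Applying $P_+$ shows that on $B \cap \Sigma$
the spinor $\xi_s$ lies in the closure of
the finite-dimensional space $\{P_+c \st c \in \C^2\}$,
hence in that space.
Thus $s \in \spn\{1,g\}$ on $B \cap \Sigma$,
and so everywhere by analyticity.
\end{proof}

\subsection*{Interpolation}

\begin{proposition}
\label{rigidity}
If $u \in W$ vanishes at $p_1, \dots, p_{2k}$, then $u \in \C\nu_3$.
\end{proposition}

\begin{proof}
Write $u = u[s_1,s_2]$.
We change the sign of the second function and consider the matrix
\begin{equation*}
  Z := (\xi_{s_1}, \, \xi_{-s_2}).
\end{equation*}
Since $\abs{g(p_j)} = 1$ and $u(p_j) = 0$,
we have $(s_1, -s_2) = f_j \, (g, 1)$ at $p_j$, with $f_j := -s_2(p_j)$.
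By \ref{projector} this says that $Z(p_j) = f_j P_+(p_j)$.
The matrix $C_\ell := (c_\ell(s_1), \, c_\ell(-s_2))$
is therefore the unique solution of
\begin{equation}
\label{matrix-constant}
  P_+(p_j) \, C_\ell = f_j P_+(p_j)
  \qquad \mbox{for } j \in \{2\ell-1, \, 2\ell\}.
\end{equation}
We claim that
\begin{equation}
\label{trace}
  \cos\delta_\ell \, \tr (C_\ell^* \, \cl{b}_\ell \, C_\ell)
  = \tan\delta_\ell \, \abs{f_{2\ell} - f_{2\ell-1}}^2.
\end{equation}

Rotations about $e_3$ act on the matrices $\cl{a}$
by conjugation with diagonal unitary matrices,
so in proving \ref{trace} we may assume $b_\ell = e_1$.
Write $\delta := \delta_\ell$.
By \ref{normals} the values of $g$ at $p_{2\ell}$ and $p_{2\ell-1}$
are then $g_+$ and $g_-$ respectively,
where $g_\pm := \pm i e^{\pm i\delta}$.
The matrix
\begin{equation*}
  \Gamma := \frac{i}{\cos\delta}
  \begin{pmatrix} \sin\delta & -1 \\ 1 & -\sin\delta \end{pmatrix}
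\end{equation*}
satisfies $(g_\pm, 1)\,\Gamma = \pm(g_\pm, 1)$, so
\begin{equation*}
  C_\ell
  = \tfrac{1}{2}(f_{2\ell} + f_{2\ell-1})
    + \tfrac{1}{2}(f_{2\ell} - f_{2\ell-1})\,\Gamma.
\end{equation*}
Now \ref{trace} follows from
\begin{equation*}
  \tr \cl{e}_1 = \tr(\cl{e}_1\Gamma) = \tr(\Gamma^*\cl{e}_1) = 0,
  \qquad
  \tr(\Gamma^* \, \cl{e}_1 \Gamma) = \frac{4\sin\delta}{\cos^2\delta}.
\end{equation*}

Adding the inequalities \ref{witten} for $s_1$ and $-s_2$
and using \ref{trace}, we get
\begin{equation*}
  \sum_{\ell=1}^k \tan\delta_\ell \, \abs{f_{2\ell} - f_{2\ell-1}}^2 \leq 0.
\end{equation*}
By \ref{angles} every term vanishes,
and both inequalities are equalities.
Hence $s_1, s_2 \in \spn\{1,g\}$,
so that $Z = P_+C$ for a constant matrix $C$.
By uniqueness in \ref{matrix-constant} we have $C = C_1$,
and $C_1$ is the scalar $f_1$ because $f_1 = f_2$.
Therefore
$(\xi_{s_1}, \xi_{s_2}) = Z\,\cl{e}_3 = f_1 P_+\cl{e}_3$,
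and taking the trace gives $u = f_1\nu_3$.
\end{proof}

\begin{proof}[Proof of \ref{interpolation}]
Item (i) is \ref{W}(ii).
The function $\nu_3$ belongs to $W$ and vanishes at the ends,
so by \ref{rigidity} it spans the kernel of the evaluation map.
By \ref{W}(iii) the image lies in the stated hyperplane,
which has dimension $2k-1$.
Since $\dim W \geq 2k$ by \ref{W}(i),
the image is the whole hyperplane and $\dim W = 2k$.

Let $K \subset W$ be the subspace of Jacobi fields.
It contains $\nu_1,\nu_2,\nu_3$, and we write $\dim K = 3 + \rho$.
By (i) the form $Q$ is negative definite
on any complement of $K$ in $W$, so
\begin{equation*}
  \ind(\Sigma) \geq 2k - 3 - \rho.
\end{equation*}
The values at the ends of the elements of $K$
form a space of dimension $2 + \rho$, by (ii).
Hence $\rho \leq \nul_\infty(\Sigma)$.
The space $K \cap \cc{K}$ is spanned by real-valued functions,
so it has dimension $3$ by \ref{W}(iv).
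Hence $\nul(\Sigma) \geq \dim(K + \cc{K}) = 3 + 2\rho$.
\end{proof}

\section{Generic ends}
\label{generic}

\subsection*{Enneper--Weierstrass data}
Fix integers $k \geq 2$ and $\gamma \geq 0$.
Let $\mathcal{T}$ be the Teichm\"uller space
of closed surfaces of genus $\gamma$
with $2k$ marked points $p_1,\dots,p_{2k}$.
Let $\mathcal{V} \to \mathcal{T}$ be the holomorphic vector bundle
whose fiber consists of the $\C^3$-valued meromorphic one-forms $\Phi$
with at most simple poles at the marked points and no other poles.
The marking identifies the first homology groups
of all the punctured surfaces.
Let $\lambda$ be a homomorphism from this group to $2\pi\Z$
that takes the value $\pm 2\pi$ on a small loop about each $p_j$.
The equations
\begin{equation}
\label{data}
  \Phi \cdot \Phi = 0,
  \qquad
  \Re \int_c \Phi = \lambda(c)\,e_3 \quad \mbox{for every cycle } c
\end{equation}
define a real-analytic subset of $\mathcal{V}$.
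On this subset $\Im \Res_{p_j}\Phi = \pm e_3$, with the sign fixed by $\lambda$.
Since $\Phi \cdot \Phi = 0$,
it follows that $v_j(\Phi) := -\Re\Res_{p_j}\Phi$ is a horizontal unit vector,
and $\sum_j v_j(\Phi) = 0$ by the residue theorem.
We write $\mathcal{M}_{\gamma,\lambda}$ for the relatively open subset
on which $v(\Phi) \in \poly_k$.
Every $\Sigma \in \fam(v)$ determines, after a choice of marking,
a point $\Phi = 2\partial X$ of some $\mathcal{M}_{\gamma,\lambda}$,
and $v(\Phi) = v$ by \ref{end}.

\subsection*{The exceptional set}
A real-analytic set is a countable union of real-analytic submanifolds
\cite{BierstoneMilman}.
We fix such a decomposition of each of the countably many sets
$\mathcal{M}_{\gamma,\lambda}$.
We then define $\mathcal{E}_k \subset \poly_k$
as the union of the sets of critical values
of the restrictions of $\Phi \mapsto v(\Phi)$ to these submanifolds.
By Sard's theorem $\mathcal{E}_k$ has measure zero.

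\begin{proposition}
\label{sard}
If $v \in \poly_k \setminus \mathcal{E}_k$ and $\Sigma \in \fam(v)$,
then $\nul_\infty(\Sigma) = 0$.
\end{proposition}

\begin{proof}
The tangent space of $\poly_k$ at $v$ consists of the tuples
$(\vartheta_j n_j)_j$ with $\vartheta \in \R^{2k}$ and
\begin{equation}
\label{closing}
  \sum_j \vartheta_j n_j = 0.
\end{equation}
Fix such a $\vartheta$.
Since $v$ is a regular value,
there is a smooth curve $\Phi_\tau$ of solutions of \ref{data}
with $\Phi_0 = 2\partial X$ and
$\frac{d}{d\tau}\big|_{\tau=0} v_j(\Phi_\tau) = \vartheta_j n_j$.
We trivialize the underlying family of surfaces smoothly,
in such a way that near each $p_j$
a fixed function $w$ is a holomorphic coordinate centered at $p_j$
for all small $\tau$.
Then $X_\tau := \Re\int\Phi_\tau$ is a smooth family
of minimal immersions of $\Sigma$ into $M$.
Because $\lambda$ is fixed,
the velocity $\dot{X}$ at $\tau = 0$ is single-valued, and near $p_j$
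\begin{equation*}
  \dot{X} = -\vartheta_j n_j \log\abs{w} + (\mbox{a smooth function of } w).
\end{equation*}
By \ref{normals} the Jacobi field $f := \dot{X} \cdot \nu$ satisfies
\begin{equation*}
  f = O(\abs{\log\abs{w}}),
  \qquad
  \abs{w}\,\frac{\partial f}{\partial\abs{w}} = -(-1)^j\vartheta_j + o(1)
  \qquad \mbox{as } w \to 0.
\end{equation*}

Let $u$ be a real-valued bounded Jacobi field.
We apply Green's identity to $u$ and $f$
on the complement of small discs about the $p_j$.
Letting the discs shrink gives
\begin{equation*}
  \sum_j (-1)^j u(p_j) \, \vartheta_j = 0.
\end{equation*}
This holds for every solution of \ref{closing},
so there is a horizontal vector $a$
with $(-1)^j u(p_j) = a \cdot n_j$ for all $j$.
Thus $u$ has the same values at the ends as $a \cdot \nu$.
\end{proof}

\subsection*{Conclusion}
If $v \notin \mathcal{E}_k$ and $\Sigma \in \fam(v)$,
then \ref{interpolation} and \ref{sard} give $\ind(\Sigma) \geq 2k-3$.
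By \ref{towers} equality holds for the saddle tower.
This proves \ref{main}.

\section{Large genus and bigraphs}
\label{conformal}

\subsection*{Conformal vector fields}
Let $\Sigma \in \fam(v)$ have genus $\gamma$.
Let $\mathcal{Y}$ be the space of holomorphic sections
of the line bundle $\nu^*T\Sph^2$ over $\Sb$,
regarded as maps $Y = (Y_1,Y_2,Y_3) : \Sb \to \R^3$ orthogonal to $\nu$.
Away from the branch points,
such a $Y$ is locally the pullback of a conformal vector field on $\Sph^2$.
The map $Y \mapsto \nu \times Y$ is a complex structure on $\mathcal{Y}$.
The bundle has degree $2d$, so the Riemann--Roch theorem gives
\begin{equation}
\label{dimY}
  \dim_\R \mathcal{Y} \geq 2(2d - \gamma + 1) = 2(\gamma + 2k - 1).
\end{equation}
A conformal vector field on the unit sphere has rough Laplacian $-Y$.
Viewed as a map into $\R^3$, it therefore satisfies
\begin{equation}
\label{conformal-eq}
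  \Delta_\nu Y + 2Y = -2(\dive Y)\,\nu.
\end{equation}
Pairing with $Y$ and integrating yields Ros's identity \cite{Ros}
\begin{equation}
\label{ros-identity}
  Q(Y_1) + Q(Y_2) + Q(Y_3) = 0
  \qquad \mbox{for all } Y \in \mathcal{Y}.
\end{equation}

\begin{proof}[Proof of \ref{ros}]
Fix a smooth conformal metric on $\Sb$,
and let $V$ be the real span of the eigenfunctions of $Q$
with negative eigenvalue.
Suppose that all three components of $Y \in \mathcal{Y}$
are orthogonal to $V$.
By \ref{ros-identity} they are then Jacobi fields,
so $\dive Y = 0$ by \ref{conformal-eq}.
Thus $Y$ is locally a Killing field,
and by analyticity $Y = a \times \nu$ for some $a \in \R^3$.
It follows that $\dim_\R \mathcal{Y} - 3\ind(\Sigma) \leq 3$,
and \ref{dimY} completes the proof.
\end{proof}

\subsection*{Reflection}

\begin{proof}[Proof of \ref{bigraphs}]
Let $\refl$ be the reflection $z \mapsto -z$.
It induces an anticonformal involution $\iota$ of $\Sb$.
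Since $\refl$ preserves the sectors, it preserves $\Omega$,
and so $\nu \circ \iota = \refl\,\nu$.
The fixed set of $\iota$ is a union of smooth circles,
containing the $p_j$,
which divides $\Sb$ into $\Sigma^+ := \Sigma \cap \{0<z<\pi\}$
and $\iota\Sigma^+$.
The Jacobi field $\nu_3$ is odd under $\iota$
and has no zero on the connected graph $\Sigma^+$.
It is therefore a first Dirichlet eigenfunction there.
Hence $Q \geq 0$ on odd functions,
with equality only on multiples of $\nu_3$.

The involution $Y \mapsto \refl\,Y \circ \iota$ of $\mathcal{Y}$
anticommutes with the complex structure.
Its $(-1)$-eigenspace $\mathcal{Y}^-$ thus has real dimension
at least $\gamma + 2k - 1$, by \ref{dimY}.
For $Y \in \mathcal{Y}^-$ the components $Y_1$ and $Y_2$ are odd,
so \ref{ros-identity} gives
\begin{equation*}
  Q(Y_3) = -Q(Y_1) - Q(Y_2) \leq 0.
\end{equation*}
Equality requires $Y_1 = a_1\nu_3$ and $Y_2 = a_2\nu_3$
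for some $a_1,a_2 \in \R$,
and then $Y \cdot \nu = 0$ determines $Y_3$.
Consequently the quadratic form $Y \mapsto Q(Y_3)$
is negative definite on a subspace of $\mathcal{Y}^-$
of codimension at most two.
The map $Y \mapsto Y_3$ is injective on this subspace,
so $\ind(\Sigma) \geq \gamma + 2k - 3$.
The final assertion follows from \ref{towers}.
\end{proof}

\end{document}
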